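\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\en}{end}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bP{\mathbb P}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\la{\lambda}
\def\n#1{\left\lvert#1\right\rvert}

\begin{document}
\title{Counting bricks over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of $m$-tuples of $d\times d$ matrices over $\bF_q$ with scalar centralizer is in general not a polynomial in $q$. In fact, these numbers span over $\bQ(q)$ the counting functions of all schemes of finite type over $\bZ$. The same holds for the numbers of bricks of free groups, and of acyclic quivers with dimension at most three at each vertex. The bound three is sharp.
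\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s:intro}

A representation of a quiver or of a group over a field $k$ is called a \emph{brick}, or a Schur representation, if its endomorphism ring is $k$. Bricks form the locus where the projective base change group acts freely on the space of representations. They lie between two much studied classes:
\[\text{absolutely stable}\ \Longrightarrow\ \text{brick}\ \Longrightarrow\ \text{absolutely indecomposable}.\]

Over finite fields, both outer classes are counted by polynomials in $q=\n k$, for every quiver and every dimension vector. For absolutely indecomposable representations this is a theorem of Kac \cite{kac}; the polynomials were computed in \cite{hua} and shown to have nonnegative coefficients in \cite{hlrv}. For absolutely stable, and in particular for absolutely simple representations, it is due to Reineke \cite{reineke_counting}, with an explicit formula in \cite{mr_stable}. Bricks are discussed from this point of view in \cite[Section 4]{hua_refinement}, where a formula is conjectured for a related class of representations. As far as we know, it has not been decided whether the bricks themselves are counted by polynomials. We settle this question.

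Let $B_{Q,\alpha}(q)$ be the number of isomorphism classes of bricks of dimension vector $\alpha\ne0$ of a finite quiver $Q$ over $\bF_q$. For the quiver with one vertex and $m$ loops we write $B_{m,d}(q)$. Thus
\[B_{m,d}(q)=\frac{\n{\mathcal S_{m,d}(\bF_q)}}{\n{\PGL_d(\bF_q)}},\]
where $\mathcal S_{m,d}\subset\Mat_d^m$ is the open subscheme of tuples of matrices with scalar centralizer. Replacing it by $\mathcal S^*_{m,d}=\mathcal S_{m,d}\cap\GL_d^m$, we obtain the number $B^*_{m,d}(q)$ of $d$-dimensional bricks of the free group of rank $m$. Polynomiality fails already in these basic cases:

\begin{theorem}\label{t1}
For every sufficiently large $d$, the following holds for all but finitely many $m$. The functions $B_{m,d}(q)$ and $B^*_{m,d}(q)$ are not polynomials in $q$, not even on residue classes, and the complex varieties $\mathcal S_{m,d}(\bC)$ and $\mathcal S^*_{m,d}(\bC)$ are not polynomial count in the sense of \cite[Appendix]{hrv}.
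\end{theorem}

This is a consequence of a universality property. Let $\cF$ be the set of $\bQ$-valued functions on prime powers, two functions being identified if they agree for all but finitely many $q$. It is a vector space over $\bQ(q)$, and spans and subspaces in $\cF$ are always taken over this field. By a \emph{counting function} we mean a function $q\mapsto\n{X(\bF_q)}$, where $X$ is a scheme of finite type over $\bZ$.

\begin{theorem}\label{t2}
Every counting function lies in the span of the functions $B_{m,d}$. More precisely, let $\Sigma$ be a set of pairs $(m,d)$ which, for infinitely many $d$, contains $(m,d)$ for infinitely many $m$. Then every counting function lies in the span of the $B_{m,d}$ with $(m,d)\in\Sigma$, and also in the span of the $B^*_{m,d}$ with $(m,d)\in\Sigma$.
\end{theorem}

If the number of vertices is allowed to grow, then neither oriented cycles nor large vector spaces are needed, and we can locate the threshold:

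\begin{theorem}\label{t3}
\leavevmode
\begin{enumerate}
\item If all entries of $\alpha$ are at most $2$, then $B_{Q,\alpha}(q)$ is a polynomial in $q$, for every quiver $Q$.
\item Every counting function lies in the span of the functions $B_{Q,\alpha}$ with $Q$ acyclic and all entries of $\alpha$ at most $3$.
\end{enumerate}
\end{theorem}

Our proofs depend on varying the number of arrows, so they do not decide the question for a prescribed $m$. It would be interesting to know whether polynomiality fails for pairs of matrices, or even for every wild quiver.

The form of Theorem \ref{t2} is that of the theorem of Belkale and Brosnan on graph hypersurfaces \cite{bb}, and like them we obtain arbitrary schemes from configurations of points, as in Mn\"ev's theorem \cite{mnev}. Arbitrary varieties are known to occur in the geometry of individual quiver representations \cite{reineke_every}, but Kac's theorem shows that this need not affect a total count. The main problem is thus to exclude cancellation. For a quiver with one vertex, interpolation gives access to only two numerical invariants of certain auxiliary modules. We gain further invariants one at a time, by forcing direct summands of large multiplicity and varying this multiplicity.

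Section \ref{s:inv} expresses the number of bricks as a signed count of modules over free algebras. In Section \ref{s:conf}, we encode configurations of points and lines by modules of dimension at most three, and in Section \ref{s:small} we deduce Theorem \ref{t3}. The method of gaining invariants is set up in Section \ref{s:marked}, and the estimates that it requires are proved in Section \ref{s:many}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s:tuples}.

\section{An inversion formula}\label{s:inv}

Throughout, $k=\bF_q$ and $\Lambda_r=k\langle y_1,\dots,y_r\rangle$ is the free algebra on $r\ge0$ generators. All modules are finite-dimensional. We write
\[\hom(V,V')=\dim\Hom(V,V'),\qquad \en V=\hom(V,V),\]
\[\beta(V,V')=\hom(V,V')+\hom(V',V).\]
If $V=\bigoplus_S S^{a_S}$ with pairwise non-isomorphic indecomposable modules $S$, then $k_S=\End S/\rad\End S$ is a finite field and
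\begin{equation}\label{e:aut}
\End V/\rad\End V\simeq\prod_S\Mat_{a_S}(k_S),\qquad
\n{\Aut V}=q^{\en V}\prod_S\bigl(\n{k_S}^{-1}\bigr)_{a_S},
\end{equation}
where $(z)_a=(1-z)\cdots(1-z^a)$. The module $S$ is absolutely indecomposable if $k_S=k$.

We call a $\Lambda_r$-module \emph{nondegenerate} if $1,y_1,\dots,y_r$ act on it by linearly independent operators. In a given dimension, such modules exist for only finitely many $r$. Define
\[\gamma_r=\frac{(-1)^rq^{\binom r2}}{q^r\n{\GL_r(k)}}.\]
The next lemma uses the exchange of summation between representations and their endomorphisms that underlies the counting of indecomposables for quivers \cite{kac,hua} and free groups \cite[Section 5]{mr_free}. We combine it with the M\"obius function of the lattice of subspaces, which enters the counting of simple representations in \cite{mr_stable}.

\begin{lemma}\label{l:inv}
We have
\[B_{Q,\alpha}(q)=(q-1)\sum_{r\ge0}\gamma_r\sum_{([V_i])_i}
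\frac{\prod_{a\colon i\to j}q^{\hom(V_i,V_j)}}{\prod_i\n{\Aut V_i}},\]
where the inner sum is over the families of isomorphism classes of $\Lambda_r$-modules such that $\dim V_i=\alpha_i$ and $\bigoplus_iV_i$ is nondegenerate. Similarly,
\[B^*_{m,d}(q)=(q-1)\sum_{r\ge0}\gamma_r\sum_{[V]}\frac{\n{\Aut V}^m}{\n{\Aut V}},\]
where $V$ runs through the nondegenerate $\Lambda_r$-modules of dimension $d$.
\end{lemma}

\begin{proof}
Let $A=\prod_i\Mat_{\alpha_i}(k)$. For a subspace $I\subset A$ of dimension $r+1$ containing $1$, put $\mu(I)=(-1)^rq^{\binom r2}$. Let $X$ be a representation of $Q$ on the spaces $k^{\alpha_i}$. By the $q$-binomial theorem, the sum of $\mu(I)$ over $k\subset I\subset\End X$ is $1$ if $X$ is a brick, and $0$ otherwise. As $A^\times/k^\times$ acts freely on the bricks, we get
\begin{equation}\label{e:sub}
B_{Q,\alpha}(q)=\frac{q-1}{\n{A^\times}}\sum_{k\subset I\subset A}\mu(I)\,\n{\{X\mid I\subset\End X\}}.
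\end{equation}
There are $q^r\n{\GL_r(k)}$ bases of $I$ of the form $(1,y_1,\dots,y_r)$. Each of them makes the spaces $k^{\alpha_i}$ into $\Lambda_r$-modules $V_i$ with nondegenerate direct sum, and $I\subset\End X$ means that $X_a\in\Hom(V_i,V_j)$ for every arrow $a\colon i\to j$. A given family $([V_i])_i$ arises from $\n{A^\times}/\prod_i\n{\Aut V_i}$ tuples $(y_1,\dots,y_r)$. This proves the first formula. For the second one, we require in addition that all $X_a$ be invertible.
\end{proof}

In particular,
\begin{equation}\label{e:c}
B_{m,d}=(q-1)\sum_hc_{d,h}\,q^{mh},\qquad
c_{d,h}=\sum_{r\ge0}\gamma_r\sum_{[V]}\frac1{\n{\Aut V}}\in\cF,
\end{equation}
where $V$ runs through the nondegenerate $\Lambda_r$-modules with $\dim V=d$ and $\en V=h$.

We will separate the terms of such sums by varying the number of parallel arrows, a device familiar from the theory of the Tutte polynomial \cite{jvw}. Note that an element of $\cF$ lies in a subspace $\cP$ if it is killed by all linear forms $\cF\to\bQ(q)$ vanishing on $\cP$.

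\begin{lemma}\label{l:int}
Let $\cP\subset\cF$ be a subspace.
\begin{enumerate}
\item Let $F$ be a polynomial in $n$ variables with coefficients in $\cF$. If its values on a Zariski dense subset of $\bQ(q)^n$ lie in $\cP$, then so do its coefficients.
\item Fix $d$. If $B_{m,d}\in\cP$ for infinitely many $m$, or $B^*_{m,d}\in\cP$ for infinitely many $m$, then $c_{d,h}\in\cP$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a linear form vanishing on $\cP$. In (1), the polynomial $\theta(F)$ vanishes on a dense set and is therefore zero.

In both cases of (2), the given functions have the form $(q-1)\sum_gc_g\,g^m$, where $g$ runs through a finite set of monic polynomials in $q$, the $c_g\in\cF$ do not depend on $m$, and $c_{d,h}=\sum_{\deg g=h}c_g$. For $B_{m,d}$ this is \eqref{e:c}. For $B^*_{m,d}$ we sort the modules $V$ in Lemma \ref{l:inv} by the monic polynomial of degree $\en V$ that \eqref{e:aut} gives for $\n{\Aut V}$. Hence $\sum_g\theta(c_g)g^m=0$ for infinitely many $m$. Substitute for $q$ a real number so large that the $g$ take distinct positive values and the nonzero $\theta(c_g)$ take finite nonzero values. If there were such a nonzero $\theta(c_g)$, a single term would dominate the sum for large $m$. Thus all $\theta(c_g)$ vanish.
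\end{proof}

To illustrate \eqref{e:sub}, let $d=2$. The centralizer of $I$ has dimension $4,2,1,1$ for $r=0,1,2,3$, so that
\[B_{m,2}(q)=\frac{q^{4m}-(q^2+q+1)q^{2m}+(q^2+q)q^m}{q^3-q}.\]
For $m=2$ this is $q^5-q^2$. It accounts for $q^5-q^4$ absolutely simple representations and $q^2(q^2-1)$ non-split extensions of two different one-dimensional ones.

\section{Points and lines}\label{s:conf}

\subsection{Configurations}
A \emph{configuration} $\Pi$ is a simple matroid of rank three. That is, it is a finite set of points together with at least two subsets, called lines, such that every line has at least two points and any two points lie on exactly one line. A \emph{realization} of $\Pi$ is a family of distinct points $x_i\in\bP^2(k)$, indexed by the points of $\Pi$, three of which are collinear exactly when their indices lie on a line of $\Pi$. Let $R_\Pi(q)$ be the number of realizations.

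The following is a counting version of Mn\"ev's theorem \cite{mnev,bb}. We include its proof, which goes back to von Staudt.

\begin{lemma}\label{l:mnev}
Every counting function lies in the span of the functions $R_\Pi$.
\end{lemma}

\begin{proof}
By additivity, it suffices to treat an affine scheme $X$. After introducing new variables, we can assume that $X$ is defined in coordinates $z_0,\dots,z_n$ by $z_0=0$, $z_1=1$ and equations of the forms $z_i+z_j=z_l$ and $z_iz_j=z_l$. To a vector $z$ with $z_0=0$ and $z_1=1$ we attach the family of points
\[e_1=(1:0:0),\quad e_2=(0:1:0),\quad e_3=(1:1:0),\quad p_{ij}=(z_i:z_j:1).\]
Up to a unique element of $\PGL_3(k)$, these are exactly the families with the following properties, where collinear means linearly dependent. The points $e_1,e_2,p_{00},p_{11}$ are in general position, no triple $(e_1,e_2,p_{ij})$ is collinear, and the triples
\[(e_1,e_2,e_3),\quad(p_{00},p_{11},e_3),\quad(p_{00},p_{11},p_{ii}),\quad(p_{ij},p_{ii},e_2),\quad(p_{ij},p_{jj},e_1)\]
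are collinear. Moreover, $z_i+z_j=z_l$ means that $(p_{0i},p_{jl},e_3)$ is collinear, and $z_iz_j=z_l$ means that $(p_{00},p_{1i},p_{jl})$ is collinear.

Thus $\n{\PGL_3(k)}\cdot\n{X(k)}$ is the number of families of points subject to conditions that only involve the collinearity of triples. Sorting these families according to which points coincide and which triples are collinear, we obtain a sum of numbers $R_\Pi(q)$ over a finite list of configurations independent of $q$.
\end{proof}

\begin{lemma}\label{l:plane}
Let $E$ be a vector space. Assign to the points $i$ of $\Pi$ distinct points $x_i\in\bP(E)$ spanning $E$, and to the lines $\la$ of $\Pi$ lines $\ell_\la\subset\bP(E)$, such that $x_i\in\ell_\la$ if and only if $i\in\la$. Then the lines $\ell_\la$ meet pairwise if and only if $\dim E=3$. For $E=k^3$, such assignments correspond bijectively to the realizations of $\Pi$.
\end{lemma}

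\begin{proof}
Each $\ell_\la$ is determined by two of its points, and three of the $x_i$ are collinear exactly when their indices lie on a line of $\Pi$. This gives the last claim. Choose non-collinear points $x_1,x_2,x_3$. If the lines meet pairwise, then for any further point $x_i$ the line through $x_3,x_i$ meets the line through $x_1,x_2$. Hence $x_i$ lies in the plane of $x_1,x_2,x_3$, and $\dim E=3$. The converse is clear.
\end{proof}

\subsection{Kronecker modules}
Let $T$ be the one-dimensional $\Lambda_r$-module on which all $y_i$ act by zero. Twisting by the automorphisms $y_i\mapsto y_i+c_i$ of $\Lambda_r$ preserves homomorphism spaces and nondegeneracy, and it permutes the $q^r$ one-dimensional modules simply transitively. We denote by $V^*$ the dual space of a module $V$, with the transposed action of the $y_i$.

We call $V$ a \emph{Kronecker module} if
\[\bigcap_i\ker(y_i|_V)=\sum_iy_iV.\]
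This property passes to duals and to direct summands, and a nonzero Kronecker module has dimension at least $2$.

\begin{lemma}\label{l:kron}
A module $V$ is a Kronecker module if and only if it has no direct summand $T$ and $\beta(T,V)=\dim V$.
\end{lemma}

\begin{proof}
The common kernel of the $y_i$ has dimension $\hom(T,V)$, and the sum of their images has codimension $\hom(V,T)$. The first space is contained in the second one if and only if every composition $T\to V\to T$ vanishes, that is, if and only if $T$ is not a direct summand.
\end{proof}

For a Kronecker module $V$, put $U=\sum_iy_iV$ and $W=V/U$. The maps $y_i\colon W\to U$ form a representation $\overline V=(W,U)$ of the quiver with two vertices and $r$ parallel arrows. They identify $W$ with a subspace of $E\otimes U$, where $E=k^r$. We recover $V$ as $W\oplus U$, so that direct sum decompositions of $\overline V$ lift to $V$. For two Kronecker modules, there is an exact sequence
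\begin{equation}\label{e:seq}
0\to\Hom_k(W,U')\to\Hom(V,V')\to\Hom(\overline V,\overline{V'})\to0.
\end{equation}

For a nonzero subspace $\ell\subset E$, let $M_\ell$ be the Kronecker module with $W=\ell$ and $U=k$. It is absolutely indecomposable, its isomorphism class determines $\ell$, and $\sum c_iy_i$ acts on it by zero if and only if the linear form $(c_i)$ on $E$ vanishes on $\ell$. The Kronecker modules of dimension $2$ are the modules $M_x\simeq M_x^*$ for the points $x$ of $\bP(E)$. Those of dimension $3$ are the modules $M_\ell$ and $M_\ell^*$ for the lines $\ell$ of $\bP(E)$. The module $M_\ell^*$ has $U=\ell^*$, and its space $W$ is spanned by the canonical tensor in $\ell\otimes\ell^*$. It follows directly that
\begin{equation}\label{e:hom}
\Hom(\overline{M_\ell},\overline V)\simeq\{u\in U\mid\ell\otimes u\subset W\},\qquad
\Hom(\overline{M_\ell^*},\overline{M_{\ell'}})\simeq\ell\cap\ell'.
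\end{equation}
In particular, for all nonzero subspaces $\ell,\ell'$,
\begin{equation}\label{e:meet}
\hom(M_\ell^*,M_{\ell'})=1+\dim(\ell\cap\ell').
\end{equation}
Here and below, dimensions are those of vector spaces. For points $x,x'$ and lines $\ell,\ell'$, we obtain from \eqref{e:seq}, \eqref{e:hom} and duality
\begin{equation}\label{e:beta}
\begin{aligned}
\beta(M_x,M_{x'})&=2+2\delta_{xx'},\\
\beta(M_x,M_\ell)=\beta(M_x,M_\ell^*)&=3+\dim(x\cap\ell),\\
\beta(M_\ell,M_{\ell'})=\beta(M^*_\ell,M^*_{\ell'})&=4+2\delta_{\ell\ell'},\\
\beta(M_\ell,M^*_{\ell'})&=5+\dim(\ell\cap\ell').
\end{aligned}
\end{equation}

\section{Small dimension vectors}\label{s:small}

\begin{proof}[Proof of Theorem \ref{t3}(1)]
Let $A=\prod_i\Mat_{\alpha_i}(k)$ and fix a matrix $(h_{ij})$. Let $t_r$ be the number of all $r$-tuples in $A$ whose associated modules satisfy $\hom(V_i,V_j)=h_{ij}$. This condition only depends on the subspace $I$ spanned by the tuple and $1$. If $n_s$ is the number of such subspaces of dimension $s+1$, then
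\[t_r=\sum_{s\le r}n_s\,q^r\prod_{i=0}^{s-1}(q^r-q^i).\]
It suffices to show that each $t_r$ is a rational function of $q$. Indeed, the same then holds for the $n_s$, and for $B_{Q,\alpha}$ by \eqref{e:sub}; and a rational function with integer values at all prime powers is a polynomial.

The number $t_0$ is constant, so let $r\ge1$. There are four kinds of indecomposable $\Lambda_r$-modules of dimension at most $2$:
\begin{itemize}
\item $q^r$ one-dimensional modules;
\item $(q^{2r}-q^r)/2$ simple modules with endomorphism ring $\bF_{q^2}$;
\item absolutely simple modules of dimension $2$, whose number is a polynomial in $q$ by \cite{reineke_counting};
\item for any one-dimensional modules $\chi,\chi'$, the non-split extensions with top $\chi$ and socle $\chi'$. Their number is $(q^e-1)/(q-1)$, where $e=r-1+\delta_{\chi\chi'}$.
\end{itemize}
A nonzero map between two of these modules is an isomorphism, or else its image is one-dimensional and is both the top of the source and the socle of the target.

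Order the indecomposable summands of each $V_i$. Record their kinds, which of all these summands are isomorphic, and which of their one-dimensional tops and socles are isomorphic. There are finitely many possible records. A record determines the numbers $\hom(V_i,V_j)$ and the number of orderings, and it determines the $\n{\Aut V_i}$ as polynomials in $q$. The number of families of isomorphism classes of summands with a given record is a product of falling factorials of the polynomials listed above. Since $t_r$ is the sum of $\n{A^\times}/\prod_i\n{\Aut V_i}$ over the relevant families $([V_i])_i$, it is a rational function of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(2)]
Let $\cP$ be the span in question and let $\Pi$ be a configuration. By Lemma \ref{l:mnev}, we have to show that $R_\Pi\in\cP$. Consider a totally ordered set of vertices made up of five consecutive groups: a vertex $0$, a vertex $\la^-$ for each line $\la$, the points $i$ of $\Pi$, a vertex $\la^+$ for each line $\la$, and a vertex $\infty$. Let $\alpha$ take the values $1,3,2,3,1$ on these groups.

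Draw $m_{vw}$ arrows from $v$ to $w$ for all $v<w$. By Lemma \ref{l:inv}, the number of bricks is a polynomial in the quantities $q^{m_{vw}}$ with coefficients in $\cF$. By Lemma \ref{l:int}(1), the space $\cP$ contains the sum
\begin{equation}\label{e:acyclic}
\sum_{r\ge0}\gamma_r\sum_{([V_v])_v}\prod_v\frac1{\n{\Aut V_v}}
\end{equation}
over those families of Lemma \ref{l:inv} that satisfy any given conditions on the numbers $h_{v,w}=\hom(V_v,V_w)$ for $v<w$. We impose
\begin{gather*}
h_{0,\infty}=h_{0,i}=h_{i,\infty}=h_{\la^-,\infty}=h_{0,\la^+}=1,\qquad h_{0,\la^-}=h_{\la^+,\infty}=2,\\
h_{i,j}=1\quad(i<j),\qquad h_{\la^-,\nu^+}=2\quad(\la\ne\nu),\qquad
h_{\la^-,i}=h_{i,\la^+}=\begin{cases}2,&i\in\la,\\1,&i\notin\la.\end{cases}
\end{gather*}
After twisting, we can assume $V_0\simeq V_\infty\simeq T$. All the other modules then satisfy $\beta(T,V_v)=\dim V_v$. We claim that none of them has a summand $T$.

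Suppose that $V_{\la^-}=T\oplus V'$. Then $\hom(T,V')=1$ and $\hom(V',T)=0$, so $V'$ has a submodule $T$ with a quotient $\chi\not\simeq T$. For $i\in\la$ we have $\hom(V',V_i)=1$. A nonzero map $V'\to V_i$ is not an isomorphism, as $\hom(V_i,T)\ne0$. Hence its image is $\chi$, and $V_i\simeq T\oplus\chi$. Applied to two points of $\la$, this contradicts $h_{i,j}=1$. By Lemma \ref{l:kron}, we conclude that $V_{\la^-}\simeq M_\ell^*$ for a line $\ell$. Dually, $V_{\la^+}\simeq M_{\ell'}$ for a line $\ell'$. Finally, if $V_i=T\oplus\chi$, then $\chi\not\simeq T$ and $\hom(M_\ell^*,V_i)=1$ for every line $\ell$. This is impossible, because $i$ lies on a line of $\Pi$.

Thus $V_i\simeq M_{x_i}$ for points $x_i\in\bP(E)$. By \eqref{e:meet}, the remaining conditions say that the $x_i$ are distinct, that $V_{\la^-}$ and $V_{\la^+}$ belong to one line $\ell_\la$ which contains $x_i$ exactly for $i\in\la$, and that these lines meet pairwise. Nondegeneracy means that the $x_i$ span $E$. By Lemma \ref{l:plane}, we have $r=3$ and there are $q^3R_\Pi(q)$ families, counting the twists. For each of them $\n{\Aut V_v}=q^{\alpha_v-1}(q-1)$. Hence \eqref{e:acyclic} is the product of $R_\Pi$ and a nonzero rational function.
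\end{proof}

\section{Marked modules}\label{s:marked}

For the quiver with one vertex, the modules $V_v$ of the previous proof have to be found inside a single module $V$, of which we only know $\dim V$ and $\en V$. We now set up an induction which finds them successively.

A \emph{marked module} $(S_1,\dots,S_t;V)$ consists of pairwise non-isomorphic absolutely indecomposable $\Lambda_r$-modules $S_i$ and a $\Lambda_r$-module $V$ having none of them as a direct summand, such that $S_1\oplus\dots\oplus S_t\oplus V$ is nondegenerate. Its \emph{type} is the pair of polynomials
\[\Bigl(\dim V+\sum_in_i\dim S_i,\quad
\en V+\sum_i\beta(S_i,V)n_i+\frac12\sum_{i,j}\beta(S_i,S_j)n_in_j\Bigr)\]
in variables $n_1,\dots,n_t$. They give the invariants $\dim$ and $\en$ of $V\oplus\bigoplus_iS_i^{n_i}$. More generally, we call any pair $\tau$ of polynomials in $\bZ[n_1,\dots,n_t]$ of degrees at most $1$ and $2$ a type, and we define
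\[\Phi(\tau)=\sum_{r\ge0}\gamma_r\sum_{([S_1],\dots,[S_t];[V])}\frac1{\n{\Aut V}}\in\cF,\]
where the inner sum is over the marked $\Lambda_r$-modules of type $\tau$. For $t=0$, a type is a pair of integers and $\Phi(d,h)=c_{d,h}$.

We call a subset of $\bN$ \emph{large} if it is infinite. We call a subset of $\bN^2$ large if, for infinitely many $D>0$, it contains infinitely many pairs with $N_1-N_2=D$. Let $\rho\in\{1,2\}$ and let $\Omega\subset\bN^\rho$ be large. Then $\Omega$ remains large if we remove the zeros of a nonzero polynomial. Moreover, the points $q^{-\mathbf N}=(q^{-N_j})_j$ with $\mathbf N\in\Omega$ are Zariski dense in $\bQ(q)^\rho$; for $\rho=2$ this holds because their closure contains infinitely many lines.

If $\tau$ is a type in $t+\rho$ variables, we write $\tau|_{\mathbf N}$ for the type obtained by substituting $\mathbf N$ for the last $\rho$ variables.

\begin{lemma}\label{l:extract}
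Let $\cP\subset\cF$ be a subspace, $\tau$ a type in $t+\rho$ variables, $\Omega\subset\bN^\rho$ a large set and $C$ a positive integer. Assume the following for all $\mathbf N\in\Omega$.
\begin{enumerate}
\item We have $\Phi(\tau|_{\mathbf N})\in\cP$.
\item For all $q$ and $r$, every marked module $(S_1,\dots,S_t;V)$ of type $\tau|_{\mathbf N}$ admits a decomposition
\begin{equation}\label{e:dec}
V\simeq V_0\oplus\bigoplus_{j=1}^\rho S_{t+j}^{\,N_j-\delta_j},
\end{equation}
where the $S_{t+j}$ are absolutely indecomposable, pairwise non-isomorphic and not summands of $V_0$, and where $\n{\delta_j}$, $\dim S_{t+j}$ and $\dim V_0$ are at most $C$.
\end{enumerate}
Then $\Phi(\tau)\in\cP$.
\end{lemma}

\begin{proof}
Let $\Delta=\{-C,\dots,C\}^\rho$. For $\delta\in\Delta$, let $\tau^\delta$ be obtained from $\tau$ by adding $\delta$ to the last $\rho$ variables, and let $(d_\delta,e_\delta)$ be the constant term of $\tau^\delta$. Shrinking $\Omega$, we can assume that $N_j-\delta_j>\max(d_\delta,0)$ for all $j$ and $\delta$, and that $N_1-N_2>2C$ if $\rho=2$.

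In the situation of (2), the family $(S_1,\dots,S_{t+\rho};V_0)$ is a marked module. The dimensions of its members are bounded, so its type $\sigma$ lies in a finite set independent of $q$, $r$ and $\mathbf N$. It satisfies $\sigma|_{\mathbf N-\delta}=\tau|_{\mathbf N}$. For each of the finitely many pairs $(\sigma,\delta)$ with $\sigma\ne\tau^\delta$, this equation confines $\mathbf N$ to the zeros of a nonzero polynomial. After removing these from $\Omega$, we always have $\sigma=\tau^\delta$.

Conversely, a marked module of type $\tau^\delta$ yields a marked module of type $\tau|_{\mathbf N}$ by \eqref{e:dec}. We can recover it, together with $\delta$, from the result: by our first assumption on $\Omega$, the module $S_{t+1}$ is the summand of $V$ of largest multiplicity and, for $\rho=2$, the module $S_{t+2}$ is the next one. Thus \eqref{e:dec} defines a bijection between the marked modules of type $\tau|_{\mathbf N}$ and the disjoint union over $\delta\in\Delta$ of those of type $\tau^\delta$.

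Let $h$ be the value of $\en V$ prescribed by $\tau|_{\mathbf N}$. By \eqref{e:aut},
\[\n{\Aut V}=q^{h-e_\delta}\n{\Aut V_0}\prod_j(q^{-1})_{N_j-\delta_j}.\]
For $\n a\le C$, the polynomial $f_a(z)=\prod_{i=1-a}^{C}(1-q^{-i}z)$ has degree $C+a$ and satisfies $f_a(q^{-N})=(q^{-1})_{N+C}/(q^{-1})_{N-a}$. Therefore
\[q^h\prod_j(q^{-1})_{N_j+C}\cdot\Phi(\tau|_{\mathbf N})
=\sum_{\delta\in\Delta}q^{e_\delta}\,\Phi(\tau^\delta)\prod_jf_{\delta_j}(q^{-N_j}).\]
The left hand side lies in $\cP$. The right hand side is the value at $q^{-\mathbf N}$ of a fixed polynomial, whose coefficients thus lie in $\cP$ by Lemma \ref{l:int}(1). As the polynomials $\prod_jf_{\delta_j}(z_j)$ are linearly independent over $\bQ(q)$, we get $\Phi(\tau^\delta)\in\cP$ for all $\delta$. The case $\delta=0$ is the claim.
\end{proof}

\section{Modules with many endomorphisms}\label{s:many}

We now provide the decompositions required in Lemma \ref{l:extract}. In the statements involving a parameter $N$, the conclusions hold for all sufficiently large $N$. The lower bound for $N$ and the implied constants depend only on the implied constants in the hypotheses, and not on $q$ or $r$.

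By \eqref{e:aut}, the absolutely simple $\End V$-modules of dimension $a$ correspond to the absolutely indecomposable summands of $V$ of multiplicity exactly $a$. We will find such modules by the following lemma.

\begin{lemma}\label{l:alg}
Let $A\subset\Mat_v(k)$ be a unital subalgebra of codimension $c<v^2/8$. Then the $A$-module $k^v$ has an absolutely simple composition factor of dimension at least $v-2c/v$.
\end{lemma}

\begin{proof}
Let $a_i$ be the dimensions of the composition factors and let $a$ be the largest of them. Since $A$ is block triangular in a suitable basis, we have
\[c\ge\frac12\Bigl(v^2-\sum_ia_i^2\Bigr)\ge\frac12v(v-a).\]
Hence $a\ge v-2c/v>3v/4$. If the corresponding factor has endomorphism field $\bF_{q^f}$, then the image of $A$ in $\Mat_a(k)$ has dimension $a^2/f$. For $f\ge2$ this would give $c\ge a^2/2>v^2/8$.
\end{proof}

\begin{lemma}\label{l:point}
Let $s\in\{1,2\}$, and let $V$ be a module with
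\[\dim V=sN+O(1),\qquad\en V=sN^2+O(N).\]
If $s=2$, assume that $V$ is a Kronecker module. Then $V\simeq V_0\oplus S^a$, where $S$ is absolutely indecomposable of dimension $s$ and not a summand of $V_0$, and where $a=N+O(1)$ and $\dim V_0=O(1)$.
\end{lemma}

\begin{proof}
Every indecomposable summand of $V$ has dimension at least $s$. So it is enough to find an absolutely indecomposable summand of multiplicity $N+O(1)$. For $s=1$, we apply Lemma \ref{l:alg} to the action of $\End V$ on $V$.

Let $s=2$ and $\overline V=(W,U)$, with dimensions $w$ and $u$. Since $uw\le N^2+O(N)$, the sequence \eqref{e:seq} shows that the quotient $A=\End\overline V$ of $\End V$ has dimension at least $N^2-O(N)$. This algebra acts faithfully on $U$ because $W\subset E\otimes U$, and on $W$ because $U=\sum_iy_iW$. Hence $A\subset\Mat_v(k)$ for $v=\min(u,w)\le N+O(1)$. It follows that $v=N+O(1)$ and that $A$ has codimension $O(N)$, and Lemma \ref{l:alg} applies again.
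\end{proof}

The modules attached to a line are found in dual pairs.

\begin{lemma}\label{l:line}
Let $x_1,x_2$ be distinct points of $\bP(E)$ and let $\ell$ be the line through them. Let $V$ be a Kronecker module without summands $M_{x_1},M_{x_2}$, such that
\[\dim V=3N+O(1),\qquad\beta(M_{x_i},V)=4N+O(1),\qquad\en V=\tfrac{13}4N^2+O(N)\]
for $i=1,2$. Then $V\simeq V_0\oplus M_\ell^a\oplus(M_\ell^*)^b$, where $V_0$ has no summand $M_\ell$ or $M_\ell^*$, and $\dim V_0=O(1)$.
\end{lemma}

\begin{proof}
We work with the quiver representation $K=\overline V=(W,U)$. Put $P_i=\overline{M_{x_i}}$, $L=\overline{M_\ell}$ and $L^*=\overline{M_\ell^*}$, and let $a_i=\hom(P_i,K)$ and $b_i=\hom(K,P_i)$. By \eqref{e:seq},
\[a_i+b_i=\beta(M_{x_i},V)-\dim V=N+O(1).\]

We first construct a filtration of $K$. By \eqref{e:hom}, the space $U_i=\{u\in U\mid x_i\otimes u\subset W\}$ has dimension $a_i$. Let $U_0=U_1\cap U_2$ and $a_0=\dim U_0$. The sum of the images of all maps $L\to K$ is
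\[K_1=(\ell\otimes U_0,\ U_0)\simeq L^{a_0}.\]
It is contained in the sum of the images of all maps $P_1\to K$ and $P_2\to K$, which is
\[K'=(x_1\otimes U_1\oplus x_2\otimes U_2,\ U_1+U_2),\qquad\dim K'=2(a_1+a_2)-a_0.\]
Dually, let $K_2$ be the common kernel of all maps $K\to L^*$, and let $K''\subset K_2$ be the common kernel of all maps $K\to P_1$ and $K\to P_2$. Then $K/K_2\simeq(L^*)^{b_0}$ for some $b_0$, and $\dim K/K''=2(b_1+b_2)-b_0$.

Every composition $P_i\to K\to P_j$ is zero. For $i\ne j$ this follows from \eqref{e:hom}, and for $i=j$ from the fact that $P_i$ is a brick and not a summand of $K$. Hence $K_1\subset K'\subset K''\subset K_2$. Comparing dimensions, we get
\[3(a_0+b_0)\le\dim K,\qquad 2(a_1+a_2+b_1+b_2)-(a_0+b_0)\le\dim K.\]
These inequalities give $a_0+b_0=N+O(1)$ and $\dim K_2/K_1=O(1)$. In particular,
\[\dim W\cdot\dim U=(2a_0+b_0)(a_0+2b_0)+O(N).\]

Next, we estimate the endomorphisms. They preserve $K_1$ and $K_2$, so there is an algebra homomorphism
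\[\pi\colon\End K\to\End K_1\times\End(K/K_2)\simeq\Mat_{a_0}(k)\times\Mat_{b_0}(k).\]
Its kernel is $\Hom(K/K_1,K_2)$. By left exactness of $\Hom$ and by \eqref{e:hom}, the dimension of the kernel is at most
\[\hom(K/K_2,K_1)+O(N)=2a_0b_0+O(N).\]
Let $c$ be the codimension of the image of $\pi$. Using \eqref{e:seq}, we obtain
\begin{align*}
\en V&\le(2a_0+b_0)(a_0+2b_0)+2a_0b_0+a_0^2+b_0^2-c+O(N)\\
&=\tfrac{13}4N^2-\tfrac14(a_0-b_0)^2-c+O(N).
\end{align*}
The hypothesis on $\en V$ now forces $c=O(N)$ and $a_0,b_0=N/2+O(\sqrt N)$.

By Lemma \ref{l:alg}, the $\End V$-modules $k^{a_0}$ and $k^{b_0}$ have absolutely simple composition factors of dimensions $a=a_0-O(1)$ and $b=b_0-O(1)$. These are not isomorphic, since otherwise the image of $\pi$ would have two equal diagonal blocks in suitable bases, and $c\ge a^2$. Thus $V\simeq V_0\oplus S^a\oplus(S')^b$, where $S$ and $S'$ are non-isomorphic indecomposable modules which are not summands of $V_0$.

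A projection onto a summand $S$ acts nontrivially on the first of the two factors, and therefore on $K_1$. So there is a nonzero map $L\to\overline S$, which is injective by \eqref{e:hom}. Dually, there is a surjection $\overline{S'}\to L^*$. Hence $S$ and $S'$ have dimension at least $3$. Since $\dim V=3(a+b)+O(1)$ and $a,b=N/2+O(\sqrt N)$, both have dimension exactly $3$, and $\dim V_0=O(1)$. We conclude that $S\simeq M_\ell$ and $S'\simeq M_\ell^*$.
\end{proof}

\section{Tuples of matrices}\label{s:tuples}

\subsection{The type of a configuration}
Let $\Pi$ be a configuration. We form an ordered index set from the following consecutive blocks: first $\{0\}$, then a block $\{i\}$ for each point $i$ of $\Pi$, and finally a block $\{\la^+,\la^-\}$ for each line $\la$. Put $d_0=1$, $d_i=2$ and $d_{\la^\pm}=3$. Following \eqref{e:beta}, define a symmetric matrix by
\begin{gather*}
\beta_{0,0}=2,\qquad\beta_{0,v}=d_v\quad(v\ne0),\qquad
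\beta_{i,j}=2+2\delta_{ij},\qquad
\beta_{i,\la^\pm}=\begin{cases}4,&i\in\la,\\3,&i\notin\la,\end{cases}\\
\beta_{\la^+,\nu^+}=\beta_{\la^-,\nu^-}=4+2\delta_{\la\nu},\qquad
\beta_{\la^+,\nu^-}=6+\delta_{\la\nu},
\end{gather*}
and consider the type
\[\tau_\Pi=\Bigl(\sum_vd_vn_v,\ \frac12\sum_{v,w}\beta_{v,w}n_vn_w\Bigr).\]

\begin{lemma}\label{l:final}
We have $\Phi(\tau_\Pi)=2q^3\gamma_3R_\Pi$.
\end{lemma}

\begin{proof}
A marked module of type $\tau_\Pi$ has $V=0$. There are $q^r$ choices of $S_0$, and after twisting we can assume $S_0=T$. By Lemma \ref{l:kron}, all other $S_v$ are Kronecker modules. Thus $S_i\simeq M_{x_i}$ for distinct points $x_i$. By \eqref{e:beta}, the non-isomorphic modules $S_{\la^+}$ and $S_{\la^-}$ are $M_{\ell_\la}$ and $M^*_{\ell_\la}$ in some order, where $\ell_\la$ is a line containing $x_i$ exactly for $i\in\la$.

For $\la\ne\nu$, the value $\beta_{\la^+,\nu^+}=4$ says that the order is the same for $\la$ and $\nu$, which leaves two possibilities in total. The value $\beta_{\la^+,\nu^-}=6$ says that $\ell_\la$ and $\ell_\nu$ meet. Nondegeneracy means that the $x_i$ span $E$. By Lemma \ref{l:plane}, we have $r=3$ and the $x_i$ form a realization of $\Pi$. Conversely, \eqref{e:beta} shows that every realization, with either order, gives a marked module of type $\tau_\Pi$.
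\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\cP$ be one of the two spans in the theorem. By Lemma \ref{l:int}(2), there is an infinite set $\mathcal D\subset\bN$ such that $c_{d,h}\in\cP$ for all $d\in\mathcal D$ and all $h$. By Lemmas \ref{l:mnev} and \ref{l:final}, it suffices to show that $\Phi(\tau_\Pi)\in\cP$ for every configuration $\Pi$.

We prove the following by induction on $j\ge1$. \emph{If $\tau$ is obtained from $\tau_\Pi$ by keeping the variables of the first $j$ blocks and substituting natural numbers for all others, then $\Phi(\tau)\in\cP$.} The last case of this statement is what we need.

Fix such a type $\tau$; all constants below may depend on it. We apply Lemma \ref{l:extract} to the variables of the $j$-th block. For $j\ge2$, its hypothesis (1) holds for all $\mathbf N$ by induction. To check hypothesis (2), we consider a marked module of type $\tau|_{\mathbf N}$, with last member $V$. For $j\ge2$, we can assume by twisting that $S_0=T$. Since $\beta_{0,v}=d_v$ for $v\ne0$, Lemma \ref{l:kron} then shows that $V$ and all other $S_v$ are Kronecker modules.

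\emph{The block $\{0\}$.} Here $\tau|_N$ is a pair of integers $(d,h)$, where $d-N$ is constant and $h=N^2+O(N)$. Let $\Omega$ consist of the sufficiently large $N$ with $d\in\mathcal D$. Then hypothesis (1) holds by the choice of $\mathcal D$, and hypothesis (2) by Lemma \ref{l:point} for $s=1$.

\emph{A block $\{i\}$.} Here $\dim V=2N+O(1)$ and $\en V=2N^2+O(N)$. By Lemma \ref{l:point} for $s=2$, hypothesis (2) holds for all sufficiently large $N$.

\emph{A block $\{\la^+,\la^-\}$.} Put $N=N_1+N_2$ and $D=N_1-N_2$. We only consider pairs with $D>0$ and $D^2\le N$, and with $N$ sufficiently large. The type prescribes $\dim V=3N+O(1)$ and
\begin{equation}\label{e:end1}
\en V=3N_1^2+7N_1N_2+3N_2^2+t_1N_1+t_2N_2+t_0
\end{equation}
for fixed integers $t_0,t_1,t_2$. The quadratic part equals $(13N^2-D^2)/4$, so that $\en V=\frac{13}4N^2+O(N)$. Two points of $\la$ give marks $M_{x_1}\not\simeq M_{x_2}$, which are not summands of $V$ and satisfy $\beta(M_{x_i},V)=4N+O(1)$. By Lemma \ref{l:line},
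\[V\simeq V_0\oplus M_\ell^a\oplus(M_\ell^*)^b,\qquad\dim V_0=O(1),\qquad a+b=N+O(1),\]
with constants independent of $D$.

It remains to compare $a-b$ with $D$. By \eqref{e:beta},
\begin{equation}\label{e:end2}
\en V=3a^2+7ab+3b^2+s_1a+s_2b+s_0,
\end{equation}
where $s_1=\beta(M_\ell,V_0)$, $s_2=\beta(M_\ell^*,V_0)$ and $s_0=\en V_0$ are bounded. Four times the right hand side of \eqref{e:end2} equals
\[13(a+b)^2+2(s_1+s_2)(a+b)-(a-b-s_1+s_2)^2+(s_1-s_2)^2+4s_0.\]
We rewrite \eqref{e:end1} in the same way and use $a+b=N+O(1)$. This gives
\begin{equation}\label{e:square}
(a-b-s_1+s_2)^2=(D-t_1+t_2)^2+\kappa_1N+\kappa_0
\end{equation}
with integers $\kappa_0,\kappa_1$ of absolute value at most a constant $C'$.

Let $\Omega$ consist of those pairs under consideration for which the right hand side of \eqref{e:square} is not a square for any integers with $0<\n{\kappa_1}\le C'$ and $\n{\kappa_0}\le C'$. For fixed $D$, this condition excludes a set of values of $N$ of density zero. Therefore $\Omega$ is large. For $\mathbf N\in\Omega$ we must have $\kappa_1=0$, and then \eqref{e:square} gives $\n{a-b}=D+O(1)$. Hence
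\[\max(a,b)=N_1+O(1),\qquad\min(a,b)=N_2+O(1).\]
Listing $M_\ell$ and $M_\ell^*$ in the order of decreasing multiplicity, we obtain hypothesis (2). This completes the induction.
\end{proof}

\subsection{Failure of polynomiality}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\cP\subset\cF$ be the subspace of all $f$ with the following property: for almost every prime $p$, there are $s\ge1$ and $\varphi\in\bQ(q)$ such that $f(p^{si})=\varphi(p^{si})$ for all large $i$.

Every function which is polynomial on residue classes lies in $\cP$. Suppose that $\mathcal S_{m,d}(\bC)$ is polynomial count. Any two models of this variety become isomorphic over a finitely generated subring of $\bC$. So there is such a subring $R$ for which $\n{\mathcal S_{m,d}(\bF_q)}$ is given by one polynomial whenever $R$ maps to $\bF_q$. As $R$ has finite residue fields of almost every characteristic, we get $B_{m,d}\in\cP$. The same argument applies to $\mathcal S^*_{m,d}$.

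On the other hand, $\cP$ does not contain every counting function. Let $X$ be the projective curve $y^2z=x^3-xz^2$, and put $a(q)=q+1-\n{X(\bF_q)}$. For odd $q$ this is an elliptic curve, and Hasse's theorem gives
\[\n{a(q)}\le2\sqrt q,\qquad a(q^2)=a(q)^2-2q.\]
If $a$ agreed with a rational function on the large powers of an odd prime power, it would be bounded on them by the first formula. This contradicts the second one.

By Theorem \ref{t2}, there are therefore only finitely many $d$ such that $B_{m,d}\in\cP$ for infinitely many $m$, and likewise for $B^*_{m,d}$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb}
Prakash Belkale and Patrick Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), no.~1, 147--188.

\bibitem{hlrv}
Tam\'as Hausel, Emmanuel Letellier, and Fernando Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. (2) \textbf{177} (2013), no.~3, 1147--1168.

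\bibitem{hrv}
Tam\'as Hausel and Fernando Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by Nicholas M. Katz, Invent. Math. \textbf{174} (2008), no.~3, 555--624.

\bibitem{hua}
Jiuzhao Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), no.~2, 1011--1033.

\bibitem{hua_refinement}
Jiuzhao Hua, \emph{A refinement of the Kac polynomials for quivers with enough loops}, 2022, arXiv:2207.09839.

\bibitem{jvw}
F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), no.~1, 35--53.

\bibitem{kac}
Victor G. Kac, \emph{Root systems, representations of quivers and invariant theory}, Invariant theory (Montecatini, 1982), Lecture Notes in Math., vol.~996, Springer, Berlin, 1983, 74--108.

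\bibitem{mnev}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Topology and geometry, Rohlin Seminar, Lecture Notes in Math., vol.~1346, Springer, Berlin, 1988, 527--543.

\bibitem{mr_stable}
Sergey Mozgovoy and Markus Reineke, \emph{On the number of stable quiver representations over finite fields}, J. Pure Appl. Algebra \textbf{213} (2009), no.~4, 430--439.

\bibitem{mr_free}
Sergey Mozgovoy and Markus Reineke, \emph{Arithmetic of character varieties of free groups}, Internat. J. Math. \textbf{26} (2015), no.~12, 1550100.

\bibitem{reineke_counting}
Markus Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Art. ID 70456.

\bibitem{reineke_every}
Markus Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013), no.~5, 1313--1314.

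\end{thebibliography}

\end{document}
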